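\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rn}{\mathbf R^n}
\newcommand{\zz}{\mathbf Z}
\newcommand{\wlp}{L^{p,\infty}}
\newcommand{\hi}{H^{p,\infty}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\cs}{\mathcal S}

\begin{document}

\title[The square function on weak Hardy spaces]
{A direct proof of the square function characterization of weak Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of He's Littlewood--Paley characterization of $\hi(\rn)$, $0<p<\infty$. Both inequalities come from one splitting of the Littlewood--Paley series, made at the distance to a level set. The argument rests on Plancherel's theorem and the scalar Hardy--Littlewood maximal theorem, and assumes no theorem about Hardy spaces.
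\end{abstract}

\maketitle

\section{Introduction}

In this note we prove He's square function characterization \cite{He} of the weak Hardy space $\hi$ directly from the definition of that space.

Fefferman and Stein \cite{FS} described $H^p(\rn)$ by maximal functions and by the area integral, and the description by the dyadic square function is due to Peetre \cite{P}. Weak Hardy spaces arose in the interpolation theory of Fefferman, Rivi\`ere and Sagher \cite{FRS}. The proof in \cite{He} interpolates Peetre's theorem and the bounds for singular integrals on $\ell^2$-valued $H^p$ spaces. For this it needs the grand maximal function and a Calder\'on--Zygmund decomposition of vector-valued distributions, with Whitney cubes and polynomial projections. It also uses the vector-valued maximal inequality. Later work treats more general spaces. Wang, Yang, Yuan and Zhang \cite{WYYZ} use atoms, molecules and weak tent spaces. On the disc, Abakumov, Doubtsov and Rutsky \cite{ADR} extrapolate from the theory of singular integrals on weighted Hardy spaces. None of these tools is needed below, and Peetre's theorem comes out as a corollary.

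We use several known ideas. Cutting a reproducing formula along the tent over a level set goes back to Calder\'on \cite{C}. See also Chang and Fefferman \cite{CF}, Wilson \cite{W}, and Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP}, whose dyadic version is the closest to ours. The distribution inequality \eqref{dist} is modelled on the one for the area integral in \cite{FS}, and the pointwise bounds of Lemma~\ref{point} are classical. Our contribution is the observation that one cut, with band-limited kernels, serves both directions of the theorem. The bad part is dominated by a Marcinkiewicz integral, so it need not be broken into pieces. The good part is estimated by the mean value theorem, applied in the space variable for one direction and in the Poisson parameter for the other.

Write $\vp_t(x)=t^{-n}\vp(x/t)$. Throughout, $\Psi$ is a radial Schwartz function such that $\wh\Psi\ge0$, $\wh\Psi$ is supported in $\frac67\le|\xi|\le2$, and $\sum_{j\in\zz}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. We set
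$$
\De_jf=\Psi_{2^{-j}}*f,\qquad Sf=\Big(\sum_{j\in\zz}|\De_jf|^2\Big)^{1/2}.
$$

\begin{theorem}[He \cite{He}]\label{main}
For each $0<p<\infty$ there is $C=C_{n,p,\Psi}$ with the following properties.

\noindent(a) Every $f\in\hi(\rn)$ satisfies $\|Sf\|_{\wlp}\le C\|f\|_{\hi}$.

\noindent(b) If $f\in\cs'(\rn)$ and $Sf\in\wlp$, then $f-Q\in\hi$ for exactly one polynomial $Q$, and $\|f-Q\|_{\hi}\le C\|Sf\|_{\wlp}$.
\end{theorem}

Both parts follow from Proposition~\ref{key} in Section~\ref{level}.

\section{Background}

Fix $0<p<\infty$ and put
$$
r=\min(1,p/2),\qquad a=\frac{n+1}{r},\qquad
q=\begin{cases}2,&p<2,\\ 2p,&p\ge2.\end{cases}
$$
Thus $r<p<q$, $a\ge2$ and $a>n/p$. Constants $C$ depend only on $n$, $p$ and $\Psi$.

Let $P$ be the Poisson kernel, $\wh P(\xi)=e^{-2\pi|\xi|}$. A tempered distribution $f$ is \emph{bounded} if $\vp*f\in L^\infty$ for all $\vp\in\cs$. Its Poisson integral is
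\begin{equation}\label{poisson}
P_t*f=P_t*(\Phi*f)+(P_t-P_t*\Phi)*f,
\end{equation}
where $\Phi\in\cs$ and $\wh\Phi=1$ near $0$, so that $P_t-P_t*\Phi\in\cs$. The Poisson integral is harmonic in the upper half-space and tends to $f$ in $\cs'$ as $t\to0$. A polynomial $Q$ that is a bounded distribution is constant, since $Q=\Phi*Q$. As in \cite{He}, the space $\hi$ consists of the bounded distributions $f$ for which
$$
\|f\|_{\hi}=\|f^+\|_{\wlp}<\infty,\qquad\text{where } f^+=\sup_{t>0}|P_t*f|.
$$

We quote two textbook facts; see \cite[Sections 2.1 and 6.1]{G}. First, the uncentered Hardy--Littlewood maximal operator $M$ satisfies $|\{Mu>2\la\}|\le C\la^{-1}\int_{|u|>\la}|u|$, and hence is bounded on $L^s$ and on $L^{s,\infty}$ for $1<s<\infty$. Also
\begin{equation}\label{maj}
\int_{\rn}\frac{t\,|u(z)|}{(t+|x-z|)^{n+1}}\,dz\le C\,Mu(x),\qquad t>0,
\end{equation}
so that $u^+\le CMu$ for $u\in L^s$. Second, for the one exponent $q$ fixed above we use the Littlewood--Paley inequality and its dual form for finite sums:
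\begin{equation}\label{LP}
\|Su\|_{L^q}\le C\|u\|_{L^q},\qquad
\Big\|\sum_j\eta_j*u_j\Big\|_{L^q}\le C\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^q}.
\end{equation}
Here $\eta=\Psi_{1/2}+\Psi+\Psi_2$, and $\eta_j$ is short for $\eta_{2^{-j}}$. When $p<2$, \eqref{LP} is immediate from Plancherel's theorem. Remark~\ref{rem} shows that our proof itself supplies \eqref{LP} in the remaining cases.

Since $\wh\eta=1$ on the support of $\wh\Psi$, we have $\eta_j*\De_jf=\De_jf$. For $t\ge0$ let
$$
k_{j,t}(x)=2^{jn}\big(1+2^jt+2^j|x|\big)^{-a-n-1}.
$$
Then, for $t>0$,
\begin{equation}\label{ker}
|P_t*\eta_j|+2^{-j}|\partial_tP_t*\eta_j|\le Ck_{j,t},\qquad
\sum_{i\in\zz}|\De_i\eta_j|\le Ck_{j,0}.
\end{equation}
Indeed, by scaling we may take $j=0$. The function $e^{-2\pi t|\xi|}\wh\eta(\xi)$ is supported in $\frac37\le|\xi|\le4$ and each of its derivatives in $(\xi,t)$ is $O(e^{-t})$, which gives the first bound. In the second, $\De_i\eta$ is a Schwartz function and vanishes for $|i|>2$.

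\section{Properties of the Littlewood--Paley pieces}

In this section and the next we treat two cases together:
\begin{itemize}
\item[(a)] $f$ is a bounded distribution and $F=f^+$ lies in $\wlp$;
\item[(b)] $f$ is a tempered distribution and $F=Sf$ lies in $\wlp$.
\end{itemize}
In both cases we write $f_j=\De_jf$ and $G=M(F^r)^{1/r}$. The function $F$ is a supremum of continuous functions, hence lower semicontinuous. From this and the maximal theorem on $L^{p/r,\infty}$ we get
\begin{equation}\label{FG}
F\le G\ \text{ everywhere},\qquad \|G\|_{\wlp}\le C\|F\|_{\wlp}.
\end{equation}

The next lemma combines an inequality of Hardy--Littlewood and Fefferman--Stein for harmonic functions \cite{FS} with Peetre's maximal inequality \cite{P}. We include the known short proofs; for the first see Pavlovi\'c \cite{Pa}.

\begin{lemma}\label{point}
For all $x,y\in\rn$ and $j\in\zz$,
\begin{equation}\label{pj}
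|f_j(y)|+2^{-j}|\nabla f_j(y)|\le C(1+2^j|x-y|)^a\,G(x).
\end{equation}
In case (a) we also have, for all $t>0$,
\begin{equation}\label{pt}
|P_t*f(y)|\le C(1+|x-y|/t)^a\,G(x).
\end{equation}
\end{lemma}

\begin{proof}
In case (a) let $v=P_t*f$. In case (b) let $v=f_j$ and $t=2^{-j}$. We claim that
\begin{equation}\label{sub}
|v(y)|^r\le C\int_{\rn}\frac{t\,F(z)^r}{(t+|y-z|)^{n+1}}\,dz .
\end{equation}

In case (a), let $U$ be the Poisson integral of $f$ and $B\subset\mathbf R^{n+1}$ the closed ball with center $(y,t)$ and radius $t/2$. Put $\delta(w)=\operatorname{dist}(w,\partial B)$ and $A=\max_B\delta^a|U|$. For $w$ interior to $B$ we have $|U|\le2^aA\delta(w)^{-a}$ on the ball of radius $\delta(w)/2$ about $w$. The mean value property on that ball gives
$$
|U(w)|\le C\delta(w)^{-n-1}\big(A\delta(w)^{-a}\big)^{1-r}\int_B|U|^r
=C\delta(w)^{-a}A^{1-r}\int_B|U|^r.
$$
Hence $(t/2)^{n+1}|v(y)|^r\le A^r\le C\int_B|U|^r\le Ct\int_{|z-y|<t}F^r$, and \eqref{sub} follows.

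In case (b), fix $\zeta\in\cs$ with $\zeta(0)=1$ and $\wh\zeta$ supported in the unit ball. Then $h(z)=v(y+tz)\zeta(z)$ is a Schwartz function with $\wh h$ supported in $|\xi|\le3$. Therefore
$$
\|h\|_{L^\infty}\le C\|\wh h\|_{L^\infty}\le C\|h\|_{L^1}\le C\|h\|_{L^\infty}^{1-r}\int|h|^r .
$$
So $|v(y)|^r=|h(0)|^r\le C\int|h|^r$, and \eqref{sub} follows since $|v|\le F$.

Now $t+|x-z|\le(1+|x-y|/t)(t+|y-z|)$, so \eqref{sub} and \eqref{maj} give $|v(y)|\le C(1+|x-y|/t)^aG(x)$. This proves \eqref{pt}, and the bound for $f_j$ in case (b). A bound of this form is preserved by convolution with $\theta_t$ for any fixed $\theta\in\cs$. In case (a) we have $f_j=\theta_t*(P_t*f)$ with $t=2^{-j}$ and $\wh\theta(\xi)=e^{2\pi|\xi|}\wh\Psi(\xi)$. In both cases $2^{-j}\nabla f_j=(\nabla\eta)_{2^{-j}}*f_j$. This proves \eqref{pj}.
\end{proof}

\begin{lemma}\label{sum}
If $u_j$ are measurable and $|u_j|\le|f_j|$, then $\sum_j\eta_j*u_j$ converges in $\cs'$ to a bounded distribution. Its convolution with $P_t$, or with a Schwartz function, can be computed term by term at every point. Moreover, $f=Q+\sum_jf_j$ for a polynomial $Q$, and $Q=0$ in case (a).
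\end{lemma}

\begin{proof}
By \eqref{FG}, every ball of radius $t$ contains a point $x$ with $G(x)\le Ct^{-n/p}\|F\|_{\wlp}$. So Lemma~\ref{point} gives $\|f_j\|_{L^\infty}=O(2^{jn/p})$ and, in case (a), $\|P_t*f\|_{L^\infty}=O(t^{-n/p})$.

All moments of $\eta$ vanish, so $\|\vp*\eta_j\|_{L^1}\le C_\vp(1+2^j)^{-a}$ for $\vp\in\cs$, where $C_\vp$ is a continuous seminorm of $\vp$. As $a>n/p$, we get $\sum_j\|\vp*\eta_j*u_j\|_{L^\infty}=O(C_\vp)$. This proves the assertions about $\sum_j\eta_j*u_j$; for $P_t$ use \eqref{poisson}.

Taking $u_j=f_j$, we see that $u=\sum_jf_j$ is a bounded distribution. Since $\wh f=\wh u$ away from the origin, $Q=f-u$ is a polynomial. In case (a) it is bounded, hence constant, so $Q=P_t*f-P_t*u$. By \eqref{ker},
$$
\|P_t*u\|_{L^\infty}\le C\sum_j(1+2^jt)^{-a-1}\|f_j\|_{L^\infty}=O(t^{-n/p}).
$$
Letting $t\to\infty$ gives $Q=0$.
\end{proof}

\section{A level set estimate}\label{level}

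Assume that we are in case (a) or (b), and that $f=\sum_jf_j$. For $\la>0$ put
$$
E=\{G\le\la\},\qquad \Om=\{G>\la\},\qquad G_\la=\min(G,\la).
$$
The set $\Om$ is open and has finite measure, so $E$ is closed and nonempty. By \eqref{FG} and $q>p$,
\begin{equation}\label{trunc}
\la^q|\Om|\le\|G_\la\|_{L^q}^q=q\int_0^\la s^{q-1}|\{G>s\}|\,ds\le C\la^{q-p}\|F\|_{\wlp}^p .
\end{equation}

\begin{proposition}\label{key}
We have $\|f^++Sf\|_{L^q(E)}\le C\|G_\la\|_{L^q}$.
\end{proposition}

\begin{lemma}\label{split}
There are $g\in L^q$ and a bounded distribution $b$ such that $f=g+b$ and
$$
\|g\|_{L^q}+\|b^++Sb\|_{L^q(E)}\le C\|G_\la\|_{L^q}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
By the maximal theorem and \eqref{LP}, $\|g^++Sg\|_{L^q}\le C\|g\|_{L^q}$. Now use Lemma~\ref{split} and sublinearity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Let $d(y)=\operatorname{dist}(y,E)$. By Lemma~\ref{sum},
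$$
g=\sum_j\eta_j*\big(f_j\chi_{\{2^jd\le1\}}\big),\qquad
b=\sum_j\eta_j*\big(f_j\chi_{\{2^jd>1\}}\big)
$$
are bounded distributions, and $g+b=f$. Taking for $x$ in \eqref{pj} a point of $E$ nearest to $y$, we obtain
\begin{equation}\label{growth}
|f_j(y)|+2^{-j}|\nabla f_j(y)|\le C\la\,(1+2^jd(y))^a .
\end{equation}
We shall use the Marcinkiewicz integral
$$
\mu(x)=\int_\Om\frac{d(y)}{(d(y)+|x-y|)^{n+1}}\,dy,
$$
which is estimated by the usual duality argument. For $h\ge0$, Fubini's theorem and \eqref{maj} give $\int\mu h\le C\int_\Om Mh\le C|\Om|^{1/q}\|h\|_{L^{q'}}$. Hence
\begin{equation}\label{mu}
\|\la\mu\|_{L^q}\le C\la|\Om|^{1/q}\le C\|G_\la\|_{L^q}.
\end{equation}

\smallskip
\emph{The bad part.}
Let $x\in\rn$ and $t\ge d(x)$. For $y\in\Om$ put $R=t+|x-y|$. Then $d(y)\le R$, so \eqref{growth} gives
$$
k_{j,t}(x-y)\,|f_j(y)|\le C\la\,2^{jn}(1+2^jR)^{-n-1}\le C\la\,2^{-j}R^{-n-1}.
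$$
The numbers $2^{-j}$ smaller than $d(y)$ add up to at most $2d(y)$, and $2R\ge d(y)+|x-y|$. Therefore
$$
\sum_j\int_{\{2^jd>1\}}k_{j,t}(x-y)\,|f_j(y)|\,dy\le C\la\mu(x).
$$
In view of \eqref{ker}, this shows that
\begin{equation}\label{bad}
|P_t*b(x)|\le C\la\mu(x)\qquad\text{if } t>0 \text{ and } t\ge d(x).
\end{equation}
For $x\in E$ we may also take $t=0$, and then \eqref{ker} gives $Sb(x)\le\sum_i|\De_ib(x)|\le C\la\mu(x)$. Thus $b^++Sb\le C\la\mu$ on $E$, and \eqref{mu} yields the estimate for $b$.

\smallskip
\emph{The good part in case (a).}
We claim that
\begin{equation}\label{good}
g^+\le CG_\la+C\la\mu .
\end{equation}
On $E$ this holds because $g^+\le F+b^+$ and $F\le G=G_\la$ there. Let $x\in\Om$. If $t\ge d(x)$, then \eqref{pt}, used with a point of $E$ nearest to $x$, gives $|P_t*f(x)|\le C\la$. So $|P_t*g(x)|\le C\la+C\la\mu(x)$ by \eqref{bad}.

If $0<t<d(x)$, we compare with the height $d(x)$. By \eqref{ker},
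$$
|P_t*\eta_j-P_{d(x)}*\eta_j|\le C\,2^jd(x)\,k_{j,0}.
$$
When $2^jd(y)\le1$ we have $|f_j(y)|\le C\la$ and $1+2^jd(x)\le2+2^j|x-y|$. Since $a\ge2$, it follows that
\begin{align*}
|P_t*g(x)-P_{d(x)}*g(x)|
&\le C\la\sum_j2^jd(x)\int_{\{2^jd\le1\}}k_{j,0}(x-y)\,dy\\
&\le C\la\sum_j\frac{2^jd(x)}{(1+2^jd(x))^2}\le C\la .
\end{align*}
This proves \eqref{good}. By \eqref{mu}, $\|P_t*g\|_{L^q}\le C\|G_\la\|_{L^q}$ for all $t>0$. As $P_t*g\to g$ in $\cs'$, duality shows that $g$ is in $L^q$ with the same bound.

\smallskip
\emph{The good part in case (b).}
We claim that
\begin{equation}\label{goodS}
\Big(\sum_{j:\,2^jd(x)\le1}|f_j(x)|^2\Big)^{1/2}\le CG_\la(x).
\end{equation}
On $E$ the left side is $F$, and $F\le G=G_\la$ there. Let $x\in\Om$ and let $z\in E$ be a nearest point. On the segment from $x$ to $z$ we have $d\le d(x)$. So if $2^jd(x)\le1$, the gradient bound in \eqref{growth} gives
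$$
|f_j(x)|\le|f_j(z)|+C\la\,2^jd(x).
$$
The numbers $2^jd(x)\le1$ add up to at most $2$. Hence the left side of \eqref{goodS} is at most $F(z)+C\la\le C\la$, as claimed. By \eqref{goodS} and \eqref{LP}, the partial sums of the series defining $g$ have $L^q$ norm at most $C\|G_\la\|_{L^q}$. The same is then true of their limit $g$ in $\cs'$.
\end{proof}

\section{Square function characterization of $\hi$}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) of the theorem correspond to cases (a) and (b) above. Let $Q$ be the polynomial of Lemma~\ref{sum}, which is zero in case (a). Replace $f$ by $f-Q$. This changes none of $f_j$, $F$ and $G$, and now $f=\sum_jf_j$ is a bounded distribution. Chebyshev's inequality on $E$ and Proposition~\ref{key} give
\begin{equation}\label{dist}
|\{f^++Sf>\la\}|\le|\{G>\la\}|+C\la^{-q}\int_0^\la s^{q-1}|\{G>s\}|\,ds
\end{equation}
for every $\la>0$. By \eqref{trunc} the right side is at most $C\la^{-p}\|F\|_{\wlp}^p$. Thus
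$$
\|f^++Sf\|_{\wlp}\le C\|F\|_{\wlp},
$$
which contains the inequalities in both (a) and (b).

If two polynomials have the property in (b), their difference lies in $\hi$. It is then a constant $c$ with $|c|=c^+\in\wlp$, so $c=0$.
\end{proof}

The same inequality gives the result for $H^p$, the space of bounded distributions with $\|f\|_{H^p}=\|f^+\|_{L^p}<\infty$.

\begin{corollary}[Peetre]\label{peetre}
Theorem~\ref{main} holds with $H^p$ and $L^p$ in place of $\hi$ and $\wlp$.
\end{corollary}

\begin{proof}
If $F\in L^p\subset\wlp$, multiply \eqref{dist} by $\la^{p-1}$ and integrate in $\la$. Since $q>p$, we get $\|f^++Sf\|_{L^p}\le C\|G\|_{L^p}\le C\|F\|_{L^p}$.
\end{proof}

\begin{remark}\label{rem}
For $q>2$ we quoted \eqref{LP} only for convenience, since it follows by standard duality arguments from the range $p<2$. Corollary~\ref{peetre} with $p=q'$ gives $\|Su\|_{L^{q'}}\approx\|u\|_{L^{q'}}$ for $u\in L^{q'}$. The upper bound dualizes to the second inequality in \eqref{LP}. For the first, let $T\{u_j\}=\{P_{2^{-j}}*u_j\}$. By Jensen's inequality,
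$$
\int\sum_j|P_{2^{-j}}*u_j|^2\,w\le C\int\sum_j|u_j|^2\,Mw,\qquad 0\le w\in L^{(q/2)'}.
$$
So $T$ is bounded on $L^q(\ell^2)$ and, being symmetric, on $L^{q'}(\ell^2)$. For finite sums we have $S(\sum_j\De_ju_j)\le C\|T\{|u_j|\}\|_{\ell^2}$ pointwise. Hence $\|\sum_j\De_ju_j\|_{L^{q'}}\le C\|\{u_j\}\|_{L^{q'}(\ell^2)}$, and this dualizes to the first inequality in \eqref{LP}.
\end{remark}

\end{document}
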